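\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ufin}{\mathcal{U}_{\text{\rm fin}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE\bf A short proof of cocycle superrigidity \vspace{0.5ex}\\
for linear and affine lattice actions}
\end{center}
\begin{center}
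Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the cocycle superrigidity theorem of Popa and Vaes for lattices in $\SL(n,\R)$ acting on $\R^n$ and on spaces of matrices, and for the affine action of $\SL(n,\Z)\ltimes\Z^n$. Property (T) provides approximate solutions to the untwisting problem, and ergodicity of the action on triples of points forces them to converge. No malleability is needed. The proof improves the bounds on $n$, and a small addition to it covers the linear actions on $\R^4$.
\end{abstract}

\section{Introduction and statement of main results}

Popa discovered in \cite{Po05} that for Bernoulli actions of property (T) groups, all cocycles with values in a very large class of groups can be untwisted. In \cite{PV08}, Popa and Vaes proved the same for several actions of geometric origin that have no invariant probability measure, the basic example being $\SL(n,\Z)\actson\R^n$ with $n\geq 5$. All the orbit equivalence superrigidity results of \cite{PV08} are derived from this theorem. The purpose of this paper is to give a simpler proof of it.

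A Polish group is of \emph{finite type} if it is isomorphic to a closed subgroup of the unitary group of a II$_1$ factor with separable predual. Countable groups and compact metrizable groups are examples. Given a non-singular action $G\actson X$ of a locally compact second countable (l.c.s.c.) group, a \emph{$1$-cocycle} with values in $\cG$ is a Borel map $\om:G\times X\to\cG$ such that, for all $g,h\in G$, we have $\om(gh,x)=\om(g,hx)\,\om(h,x)$ for a.e.\ $x$.

\begin{definition}
The action $G\actson X$ is \emph{$\Ufin$-cocycle superrigid} if for every Polish group $\cG$ of finite type and every $1$-cocycle $\om:G\times X\to\cG$, there are a measurable map $\psi:X\to\cG$ and a continuous morphism $\delta:G\to\cG$ such that, for all $g\in G$, we have $\om(g,x)=\psi(gx)\,\delta(g)\,\psi(x)^{-1}$ for a.e.\ $x$.
\end{definition}

All real vector spaces below carry the Lebesgue measure.

\begin{theorem}\label{thm.main}
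Let $\Gamma<\SL(n,\R)$ be a lattice. Then $\Ufin$-cocycle superrigidity holds for
\begin{enumerate}
\item the linear action $\Gamma\actson\R^n$, if $n\geq5$;
\item the affine action $\Gamma\ltimes\Z^n\actson\R^n$, if $n\geq4$ and $\Gamma$ is a finite index subgroup of $\SL(n,\Z)$;
\item the action $(\gamma,h)\cdot A=\gamma Ah^{-1}$ of $\Gamma\times H$ on the space $\M_{n,k}(\R)$ of $n\times k$ matrices, if $n\geq\max\{3k+1,2k+3\}$ and $H<\GL(k,\R)$ is any closed subgroup. When $(-1,-1)\in\Gamma\times H$, it also holds for the action of $(\Gamma\times H)/\{\pm(1,1)\}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{PV08}, where one assumes $n\geq5$ in statement 2 and $n\geq4k+1$ in statement 3.

The proof in \cite{PV08} follows the scheme of \cite{Po05}. One first develops property (T) for non-singular actions, and uses it to partially intertwine a cocycle with a small deformation of itself on $X\times X$. By $s$-malleability, the deformation parameter is then doubled repeatedly until the two coordinates are exchanged. A maximality argument assembles the resulting partial isometries into a unitary. Ergodicity of the action on $X^4$ untwists the cocycle in the ambient unitary group, and a further argument brings the solution back to $\cG$. The affine actions need a separate study of the stabilizers in $\Gamma$ of integer vectors. See \cite{Fu06} for an ergodic theoretic account of Popa's scheme, and \cite[Section 6]{NV26} for a recent framework, also based on $s$-malleability, that unifies many of its variants.

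We let the deformation parameter tend to $0$ instead. For every $t\neq0$, the map $(x,y)\mapsto(x,x+t(y-x))$ commutes with the action and preserves the Lebesgue measure class. So a pair of nearby points is already a generic pair, and an invariant function can be estimated arbitrarily close to the diagonal. Property (T), applied to an ordinary unitary representation, gives maps $\vphi_t(x,y)$ that intertwine $\om(\cdot,x)$ with $\om(\cdot,y)$ and are close to $1$ when $y-x$ is of order $t$. By evaluating three invariant functions on one thin triangle, we see that $\vphi_t$ converges to a $\cG$-valued map satisfying $\vphi(x,y)\vphi(y,z)=\vphi(x,z)$. Such a map untwists $\om$. There is no doubling, no partial isometry, no maximality argument and no descent to $\cG$, and the linear and affine actions are treated together. The only substantial results that we quote are property (T) of $\SL(m,\R)$, $m\geq3$, and Moore's theorem. Both are also used in \cite{PV08}.

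Several ideas are taken from earlier work. Applying property (T) to a cocycle and its deformation, inside the $\rL^2$-space of a II$_1$ factor, is due to Popa \cite{Po05}. Obtaining property (T) and ergodicity from the stabilizers of tuples of vectors is due to Popa and Vaes \cite{PV08}. The use of invariant distance functions, and the last step of the untwisting, are as in \cite{Fu06,PV08}. Closest in spirit are the arguments of Ioana \cite{Io08,Io14} and Furman \cite{Fu09} for translation actions with countable targets (see also \cite{DV21}), where a cocycle is compared with its small translates. There, discreteness of the target yields exact relations between the intertwiners. The convergence argument in Step 2 below takes the place of discreteness and is the new ingredient.

The linear actions in dimensions $3$ and $4$ are left open in \cite[Section 5.1]{PV08}. In the last section, which is not needed for Theorem \ref{thm.main}, we prove the following.

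\begin{proposition}\label{prop.low}
Statement 1 of Theorem \ref{thm.main} holds for $n\geq4$, statement 2 for $n\geq3$ and statement 3 for $n\geq3k+1$.
\end{proposition}

Our method does not apply to the linear actions on $\R^3$.

\section{Preliminaries}\label{sec.prelim}

\paragraph{Target groups.}
Let $(N,\tau)$ be a II$_1$ factor with separable predual and $\cG\subset\cU(N)$ a closed subgroup. Denote by $\rL^2(N)$ the completion of $N$ for the norm $\|a\|_2=\tau(a^*a)^{1/2}$. Both $\cG$ and the operator norm unit ball $(N)_1$ are closed in $\rL^2(N)$. For $a,b\in(N)_1$, we have $\|a\xi b\|_2\leq\|\xi\|_2$, with equality if $a$ and $b$ are unitary.

\paragraph{Measures.}
\emph{Convergence in measure} means convergence in measure on every set of finite measure. It depends only on the measure class and can be checked on the members of a countable cover. If $G$ is a l.c.s.c.\ group and $f:G\to\rL^2(N)$ is measurable, then $f(\,\cdot\,a)\to f$ in measure as $a\to e$.

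Suppose that $G$ acts continuously by affine maps on a finite dimensional real vector space $Y$, and that $y_0\in Y$ has a conull orbit, with stabilizer $L$. By the Fubini theorem, the map $g\mapsto gy_0$ sends the Haar measure class to the Lebesgue measure class. It identifies, up to null sets, measurable maps on $Y$ with right $L$-invariant measurable maps on $G$, and this identification respects convergence in measure. In particular, a lattice $\Gamma<G$ acts ergodically on $Y$ if and only if $L$ acts ergodically on $\Gamma\backslash G$. See \cite[Section 2.2 and Appendix B]{Zi84}.

\paragraph{Unitary representations.}
Let $\pi$ be a unitary representation of a l.c.s.c.\ group $L$, and $P$ the orthogonal projection onto the invariant vectors. Then $P\xi$ lies in the closed convex hull of $\pi(L)\xi$. If $L$ has property (T), there are a compact set $Q\subset L$ and $\kappa>0$, independent of $\pi$ and $\xi$, such that
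\begin{equation}\label{eq.T}
\|P\xi-\xi\|\leq\kappa\,\sup_{l\in Q}\|\pi(l)\xi-\xi\|\;.
\end{equation}
This is the definition of a Kazhdan pair, applied to the kernel of $P$. We use two classical facts.
\begin{itemize}
\item (Kazhdan, see \cite[Section 1.4]{BHV08}.) The group $\SL(m,\R)$ has property (T) for $m\geq3$. Hence so does $\SL(m,\R)\ltimes(\R^m)^j$. Indeed, if $\xi$ is fixed by $\SL(m,\R)$, then on each copy of $\R^m$ the continuous function $v\mapsto\|\pi(v)\xi-\xi\|$ is $\SL(m,\R)$-invariant, and therefore zero.
\item (Moore \cite{Mo66}, see \cite[Section 2.2]{Zi84}.) In a unitary representation of $\SL(m,\R)$, a vector that is fixed by a closed non-compact subgroup is fixed by $\SL(m,\R)$.
\end{itemize}

\section{Cocycle superrigidity for actions by affine maps}

We deduce Theorem \ref{thm.main} from the following general result.

\begin{theorem}\label{thm.general}
Let $G$ be a l.c.s.c.\ group acting continuously by affine maps on a finite dimensional real vector space $X$, and let $\Gamma<G$ be a lattice. Let $x_0,x_1\in X$ and put $x_t=x_0+t(x_1-x_0)$. Assume that
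\begin{itemize}
\item[\rm(a)] the $G$-orbit of $(x_0,x_1)$ is conull in $X\times X$, and there is a continuous path $(a_t)_{t\in[0,1]}$ in $G$ with $a_0=e$ and $a_tx_0=x_t$;
\item[\rm(b)] the stabilizer $L<G$ of $(x_0,x_1)$ has property (T);
\item[\rm(c)] the diagonal action $\Gamma\actson X\times X\times X$ is ergodic.
\end{itemize}
Then $\Gamma\actson X$ is $\Ufin$-cocycle superrigid.
\end{theorem}

\begin{proof}
Let $\om:\Gamma\times X\to\cG\subset\cU(N)$ be a $1$-cocycle. Call a measurable map $\vphi:X\times X\to(N)_1$ an \emph{intertwiner} if
\begin{equation}\label{eq.int}
\vphi(\gamma x,\gamma y)=\om(\gamma,x)\,\vphi(x,y)\,\om(\gamma,y)^*\quad\text{for all $\gamma\in\Gamma$ and a.e.\ $(x,y)$.}
\end{equation}

\medskip\noindent
{\bf Step 1.} \emph{There are intertwiners $\vphi_t$, $0<t\leq1$, such that the maps $(x,u)\mapsto\vphi_t(x,x+tu)$ tend to $1$ in measure as $t\to0$.}

\smallskip\noindent
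Since $G$ contains a lattice, its Haar measure $m$ is also right invariant. Choose a Borel set $D\subset G$ such that $G=\bigsqcup_{\gamma\in\Gamma}\gamma D$, and normalize $m(D)=1$. Let $K_t$ be the Hilbert space of measurable maps $F:G\to\rL^2(N)$ such that
$$F(\gamma g)=\om(\gamma,gx_0)\,F(g)\,\om(\gamma,gx_t)^*\quad\text{and}\quad\|F\|^2:=\int_D\|F(g)\|_2^2\,dg<\infty\;.$$
The function $g\mapsto\|F(g)\|_2$ is left $\Gamma$-invariant, and $L$ fixes $x_0$ and $x_t$. So $(\pi_t(l)F)(g)=F(gl)$ defines a unitary representation of $L$ on $K_t$. It is strongly continuous, because bounded maps are dense in $K_t$ and translation is continuous in measure.

Define $f:G\to\cG$ by $f(\gamma d)=\om(\gamma,dx_0)$ for $\gamma\in\Gamma$ and $d\in D$. The cocycle identity gives $f(\gamma g)=\om(\gamma,gx_0)f(g)$ a.e. Therefore
$$F_t(g):=f(g)\,f(ga_t)^*$$
belongs to $K_t$, and $F_t\to1$ in measure on $G$ as $t\to0$. Let $Q\subset L$ and $C\subset D$ be compact, with $e\in Q$. For all $l\in Q$,
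$$\|\pi_t(l)F_t-F_t\|^2\leq4\,m(D\setminus C)+4\int_{CQ}\|F_t(g)-1\|_2^2\,dg\;.$$
The integral tends to $0$ and $m(D\setminus C)$ can be made arbitrarily small, so that
\begin{equation}\label{eq.almost}
\sup_{l\in Q}\|\pi_t(l)F_t-F_t\|\to0\;.
\end{equation}
Let $\xi_t$ be the projection of $F_t$ onto the $L$-invariant vectors of $K_t$. By (b) and \eqref{eq.T},
\begin{equation}\label{eq.close}
\|\xi_t-F_t\|\to0\;.
\end{equation}
The same convergence holds with $D$ replaced by any $\gamma D$. Hence $\xi_t\to1$ in measure on $G$. Since $\xi_t$ lies in the closed convex hull of $\pi_t(L)F_t$, it takes values in $(N)_1$.

For $t>0$, the invertible linear map $(x,y)\mapsto(x,x+t(y-x))$ commutes with $G$ and sends $(x_0,x_1)$ to $(x_0,x_t)$. So $(x_0,x_t)$ also has a conull orbit and stabilizer $L$. We can thus write $\xi_t(g)=\vphi_t(gx_0,gx_t)$, and $\vphi_t$ is an intertwiner because $\xi_t\in K_t$. With $(x,y)=(gx_0,gx_1)$, we have $\xi_t(g)=\vphi_t(x,x+t(y-x))$. So this function of $(x,y)$ tends to $1$ in measure, and it remains to substitute $u=y-x$.

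\medskip\noindent
{\bf Step 2.} \emph{There is a $\cG$-valued intertwiner $\vphi$ satisfying $\vphi(x,y)\,\vphi(y,z)=\vphi(x,z)$ a.e.}

\smallskip\noindent
Let $0<s\leq t\leq1$. By \eqref{eq.int}, the following functions of $(x,y,z)$ are $\Gamma$-invariant. By (c), they are a.e.\ equal to constants:
\begin{align*}
b_t&=\dist\bigl(\vphi_t(x,y),\cG\bigr)\;,\\
c_t&=\|\vphi_t(x,y)\,\vphi_t(y,z)-\vphi_t(x,z)\|_2\;,\\
d_{s,t}&=\|\vphi_t(y,z)-\vphi_s(y,z)\|_2\;.
\end{align*}
Here the distance is taken in $\rL^2(N)$. Let $B\subset X$ be the Euclidean ball of volume $1$ centered at $0$. By Step 1,
$$\eps_t:=\int_{2B\times2B}\|\vphi_t(x,x+tu)-1\|_2\,dx\,du\to0\quad\text{as $t\to0$.}$$
We estimate the three constants by averaging over $(x,u,v)\in B^3$, with
$$y=x+tu\;,\qquad z=y+sv=x+t\bigl(u+\tfrac{s}{t}v\bigr)\;.$$
This is an invertible linear change of variables, so it preserves null sets. For fixed $u\in B$, the point $y$ runs through a translate of $B$ inside $2B$. For fixed $v\in B$, so does $u+\frac stv$. Consequently, the averages of
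$$\alpha=\|\vphi_t(x,y)-1\|_2\;,\qquad\beta=\|\vphi_s(y,z)-1\|_2\;,\qquad\theta=\|\vphi_t(x,z)-1\|_2$$
are at most $\eps_t$, $\eps_s$ and $\eps_t$, respectively.

Clearly $b_t\leq\alpha$. In the case $s=t$, we have $c_t\leq\alpha+\beta+\theta$. For arbitrary $s\leq t$, passing from $\vphi_t(y,z)$ to $\vphi_s(y,z)$ through $\vphi_t(x,y)\vphi_t(y,z)$, $\vphi_t(x,z)$ and $1$ gives $d_{s,t}\leq\alpha+c_t+\theta+\beta$. Averaging, we get
$$b_t\leq\eps_t\;,\qquad c_t\leq3\eps_t\;,\qquad d_{s,t}\leq5\eps_t+\eps_s\;.$$
By the third estimate, the sequence $(\vphi_{1/i})_{i\geq1}$ converges in $\|\cdot\|_2$, uniformly outside a null set, to an intertwiner $\vphi$. By the first, $\vphi$ takes values in $\cG$. By the second, $\vphi(x,y)\vphi(y,z)=\vphi(x,z)$ a.e.

\medskip\noindent
{\bf Step 3.} \emph{Untwisting $\om$.}

\smallskip\noindent
By the Fubini theorem, we can fix $z$ such that $\psi(x):=\vphi(x,z)$ belongs to $\cG$ and satisfies $\vphi(x,y)=\psi(x)\psi(y)^*$ a.e. Then \eqref{eq.int} reads
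$$\psi(\gamma x)^*\,\om(\gamma,x)\,\psi(x)=\psi(\gamma y)^*\,\om(\gamma,y)\,\psi(y)\quad\text{for a.e.\ $(x,y)$.}$$
So both sides are a.e.\ equal to an element $\delta(\gamma)\in\cG$, and the cocycle identity says that $\delta$ is a morphism.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

For $1\leq j<n$, the group $\SL(n,\R)$ acts transitively on the linearly independent $j$-tuples, which form a conull subset of $(\R^n)^j$. The stabilizer of the first $j$ basis vectors $(e_1,\ldots,e_j)$ is
$$L_j\cong\SL(n-j,\R)\ltimes(\R^{n-j})^j\;.$$
It has property (T) if $n-j\geq3$. It is always non-compact, so that by Moore's theorem it acts ergodically on $\Gamma\backslash\SL(n,\R)$. Hence $\Gamma\actson(\R^n)^j$ is ergodic for all $j<n$.

\begin{proof}[Proof of statements 1 and 3]
Statement 1 is the case $k=1$, $H=\{1\}$ of statement 3. Put $G=\SL(n,\R)$ and $X=\M_{n,k}(\R)=(\R^n)^k$. Define $a_t\in G$ by $a_te_i=e_i+te_{k+i}$ for $i\leq k$ and $a_te_i=e_i$ for $i>k$. Take $x_0=(e_1,\ldots,e_k)$ and $x_1=a_1x_0$. Then (a) holds and $L=L_{2k}$. Condition (b) holds because $n-2k\geq3$, and (c) holds because $3k<n$. So Theorem \ref{thm.general} applies to $\Gamma\actson X$.

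The extension to $\Gamma\times H$ is a standard argument from \cite{Po05}. Let $\om$ be a $1$-cocycle for $\Gamma\times H\actson X$. After passing to a cohomologous cocycle, we have $\om(\gamma,x)=\delta(\gamma)$ for $\gamma\in\Gamma$. Fix $h\in H$. Since $h$ commutes with $\Gamma$, we get $\om(h,\gamma x)=\delta(\gamma)\,\om(h,x)\,\delta(\gamma)^*$. So the function $\|\om(h,x)-\om(h,y)\|_2$ on $X\times X$ is $\Gamma$-invariant, hence a.e.\ constant. The constant is $0$, because by separability $\om(h,\cdot)$ maps some non-negligible set into a ball of any prescribed radius.

Thus $\om(g,\cdot)$ is a.e.\ equal to a constant $\delta(g)$ for every $g\in\Gamma\times H$. The morphism $\delta$ is measurable by the Fubini theorem, and therefore continuous \cite[Appendix B]{Zi84}. Finally, a $1$-cocycle for $(\Gamma\times H)/\{\pm(1,1)\}$ lifts to $\Gamma\times H$. Since $(-1,-1)$ acts trivially and the lift equals $1$ on it, the resulting morphism $\delta$ factors through the quotient.
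\end{proof}

\begin{proof}[Proof of statement 2]
Put $G=\SL(n,\R)\ltimes\R^n$ and $X=\R^n$, and consider the lattice $\Lambda=\Gamma\ltimes\Z^n$ in $G$. Take $x_0=0$, $x_1=e_1$ and let $a_t$ be the translation by $te_1$. Then (a) holds and $L=L_1$, which has property (T) because $n\geq4$.

The group $\Lambda$ acts ergodically on $\R^n$, since $\Gamma$ already does. So the stabilizer $\SL(n,\R)$ of $0$ acts ergodically on $\Lambda\backslash G$. By Moore's theorem, so does $L_2$. As $L_2$ is the stabilizer of $(0,e_1,e_2)$, whose $G$-orbit is conull in $X\times X\times X$, condition (c) holds. We conclude by Theorem \ref{thm.general}.
\end{proof}

\section{Two low dimensional cases}

Since $3k+1\geq2k+3$ for $k\geq2$, only two cases of Proposition \ref{prop.low} are not covered yet: the affine actions on $\R^3$ and the linear actions on $\R^4$. For the latter, the extension to $\Gamma\times H$ is the same as above. We replace (b) by the relative property (T) of $\R^2$ in $\SL(2,\R)\ltimes\R^2$, see \cite[Section 1.4]{BHV08}: a unitary representation of $\SL(2,\R)\ltimes\R^2$ with almost invariant vectors has a non-zero $\R^2$-invariant vector. We combine it with a contraction argument of Mautner type and with bounded generation, as in \cite{Sh99}.

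\begin{proof}[Proof of Proposition \ref{prop.low}]
In both cases, (a) and (c) are verified as in Section \ref{sec.proof}. In the proof of Theorem \ref{thm.general}, condition (b) only served to deduce \eqref{eq.close} from \eqref{eq.almost}. So it suffices to prove \eqref{eq.close}, and we keep the notation of Step 1.

We have $L=S\ltimes V$, where $S=\SL(2,\R)$ acts on the last two coordinates and $V$ is the direct sum of one or two copies of $\R^2$. The group $S'=\SL(3,\R)$ acting on the last three coordinates fixes $x_0$, contains $S$ and has non-compact intersection with $V$.

Let $\eta_t$ be the projection of $F_t$ onto the $V$-invariant vectors. It takes values in $(N)_1$. We claim that $r_t:=\|\eta_t-F_t\|\to0$. For each summand $\R^2$ of $V$, the orthogonal complement of the $\R^2$-invariant vectors in $K_t$ is $L$-invariant. By \eqref{eq.almost} and relative property (T), applied to direct sums of these complements, the component of $F_t$ in this complement tends to $0$. The projections associated with the summands commute, and the claim follows.

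Fix $t>0$ and write $\eta=\eta_t$, $\pi=\pi_t$. Let $s\in S$ and put $\zeta=\pi(s)\eta$, which is again $V$-invariant. The pointwise product $\zeta\eta^*$ is a $V$-invariant vector of $K_0$, the space defined as in Step 1 with $t=0$. The whole stabilizer of $x_0$ is represented on $K_0$ by right translations. By Moore's theorem, $\zeta\eta^*$ is $S'$-invariant. So for all $w\in S$, we have $(\pi(w)\zeta)(\pi(w)\eta)^*=\zeta\eta^*$, which we rewrite as
$$(\pi(w)\zeta-\zeta)\,\eta^*=(\pi(w)\zeta)\,(\eta-\pi(w)\eta)^*\;.$$
On the left, replacing $\eta$ by the unitary valued map $F_t$ changes the norm by at most $2r_t$. Hence
$$\|\pi(s^{-1}ws)\eta-\eta\|=\|\pi(w)\zeta-\zeta\|\leq\|\pi(w)\eta-\eta\|+2r_t\quad\text{for all $s,w\in S$.}$$
Every unipotent element $p\in S$ has conjugates $w$ arbitrarily close to $e$, so that $\|\pi(p)\eta-\eta\|\leq2r_t$. Every element of $S$ is a product of four unipotent elements. It follows that $\|\pi(l)\eta-\eta\|\leq8r_t$ for all $l\in L$. Since $\xi_t$ is also the projection of $\eta$ onto the $L$-invariant vectors, it lies in the closed convex hull of $\pi(L)\eta$. Thus $\|\xi_t-F_t\|\leq9r_t$, which proves \eqref{eq.close}.
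\end{proof}

\end{document}
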